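\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Critical Percolation on Nonorientable Surfaces: Exact Wrapping Probabilities on a Klein Bottle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
All six wrapping probabilities $R_\infty$ of critical percolation on a Klein bottle are obtained as explicit series, for every aspect ratio, together with the full distribution of the number of wrapping clusters. The formulas are proved for site percolation on the triangular lattice. On the square bottle, the probabilities of wrapping only horizontally, only vertically, and in both directions are $0.1687827$, $0.2074990$, and $0.3118591$ to seven decimals. All six values lie within the errors of the Monte Carlo estimates of Borman, Grekhov, Tronin, and Tronin for permeable disks.
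\end{abstract}

\section{Introduction. Formulation of the problem}

Wrapping probabilities serve both as tests of conformal field theory and as tools for locating percolation thresholds~\cite{NZ,MM}. Their values on the torus were derived by the Coulomb gas method~\cite{DSZ,Pinson}, and the corresponding transfer-matrix spectra were studied using integrability~\cite{MKP}. Cardy's one- and two-arm crossing formulas for the annulus were proved in~\cite{SXZ} by the quantum gravity method of~\cite{ARS}.

Less is known for nonorientable surfaces. The Ising model on them has been solved~\cite{LW}, whereas percolation has been studied by simulation, on the M\"obius strip~\cite{PM} and on the Klein bottle~\cite{BGTT}. The authors of~\cite{BGTT} measured six wrapping probabilities for permeable disks on a square bottle and found that they differ from those on the torus. To our knowledge, no formula for these numbers, even a conjectural one, has been published.

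We take the Klein bottle to be the plane modulo $(x,y)\mapsto(x+W,y)$ and $(x,y)\mapsto(-x,y+H)$. It carries a triangular lattice invariant under these maps, whose sites are independently black or white with probability $1/2$. The mesh tends to zero and $H/W\to r\in(0,\infty)$. As in~\cite{BGTT}, $R^h$, $R^v$, $R^e$, $R^b$, $R^{h1}$, and $R^{v1}$ are the probabilities that black wraps horizontally, vertically, in either direction, in both, only horizontally, and only vertically. Wrapping is read on the $W\times2H$ torus covering the bottle.

In this work, the limits of these probabilities are shown to exist and are calculated for all $r$. The main difficulty is vertical wrapping, because a vertical cluster boundary can touch itself in the limit. We first solve an auxiliary ensemble in which this does not happen. We then show that its transfer-matrix traces determine those of ordinary percolation by a change of signs.

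\section{Method of the calculation}

Throughout, $\varphi(x)=\prod_{j\ge1}(1-x^j)$, a hat denotes the Laplace transform with variable $\lambda$, and
\[
y=\frac{\pi}{3}\sqrt{12\lambda-1},\qquad \rho=\frac1{2\cosh y}.
\]

\paragraph{Interfaces.}
Interfaces are the disjoint simple loops separating black and white hexagons. An essential (noncontractible) simple loop on the bottle is horizontal, one-sided, or \emph{vertical}, meaning that it cuts the bottle into two M\"obius strips. A horizontal loop meets every loop of the other two kinds.

Let $N$ and $V$ be the numbers of horizontal and vertical interfaces. No interface is one-sided, and $N$ is even. If $N>0$, black wraps only horizontally, and if $V>0$, only vertically. If $N=V=0$, exactly one colour wraps, and it does so in both directions. Hence
\begin{equation}\label{six}
\begin{gathered}
R^{h1}=\PP(N>0),\qquad R^{v1}=\PP(V>0),\qquad R^b=\tfrac12(1-R^{h1}-R^{v1}),\\
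R^h=R^b+R^{h1},\qquad R^v=R^b+R^{v1},\qquad R^e=1-R^b .
\end{gathered}
\end{equation}

In the \emph{twisted} ensemble $\PP'$, the mirror gluing also exchanges the colours. Counting intersections modulo 2 shows that either $N$ is odd, or there are exactly two one-sided interfaces with $V\ge0$ vertical ones between them. A torus similarly has four ensembles. A given positive number of interfaces in a given class can occur in exactly one of them.

\paragraph{Known results used.}
\begin{enumerate}
\item[(F1)] The interfaces have a scaling limit, which is conformally invariant in simply and doubly connected domains. See~\cite{Smirnov,CN} and~\cite[Lemma 2.3]{SXZ}, and~\cite{GPS,HS} for the equivalence of the descriptions by loops and by crossings.
\item[(F2)] In a disk with a monochrome boundary, the successive limiting interfaces around the centre decrease the logarithm of the conformal radius by independent amounts, each with Laplace transform $\rho$~\cite{SSW}. We write $\rho_N(t)$ for the density of a sum of $N$ of them.
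\item[(F3)] With probability tending to one as $\eta\to0$, uniformly in small mesh, no disk of radius $\eta$ in a bounded region has six alternating arms of a fixed length, and no such half-disk on a straight boundary has three~\cite{SW}.
\item[(F4)] The number of interface segments crossing a fixed rectangle has all exponential moments, uniformly in the mesh~\cite{Aizenman}.
\end{enumerate}
By a finite covering, (F4) also bounds the number of crossings of a cylinder and the number and winding of essential interfaces. This justifies the exchanges of limits with sums over these quantities below.

\paragraph{Bands.}
Let $\cC=\mathbb C/2\pi i\ZZ$. A \emph{band} is a compact connected subset of $\cC$ whose complement has two components, one containing each end. Write $B<B'$ if $B'$ lies in the right component of $B$. This component is the conformal image of $\{\re u>0\}$ under a unique map
\[
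f_B(u)=u+a+\sum_{j\ge1}b_je^{-ju},\qquad a=a(B)\in\mathbb R .
\]
By the Schwarz and Koebe theorems, $a\le\max_B\re z\le a+\log4$, each $b_j$ is bounded uniformly in $B$, and $B<B'$ implies $a(B)<a(B')$.

A \emph{$k$-band} consists of $k$ consecutive essential interfaces and everything between them. Let $\nu_k$ be the expected counting measure of $k$-bands in the scaling limit on $\cC$. It is invariant under isometries and finite on $\{0\le a\le1\}$. By the box-crossing estimates, the bands in any straight annulus have positive measure. By (F1), \emph{$\nu_k$ is preserved by conformal maps between essential annuli of $\cC$}. This is the restriction property familiar from Werner's measure~\cite{Werner}.

Let $h_k$ be the density of $a$ under $\nu_k$ restricted to bands in $\{\re z>0\}$. Colour the boundary of this half-cylinder white. The essential interfaces with black on their left are the second, the fourth, and so on, and by (F3) they avoid the boundary. Colour symmetry and (F2) give
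\begin{equation}\label{hk}
\hat h_k=2\sum_{i\ge1}\rho^{2i+k-1}=\frac{2\rho^{k+1}}{1-\rho^2}.
\end{equation}
This decays rapidly on vertical lines, so $h_k$ is continuous.

Tori and Klein bottles are quotients $\cC/g$, with $t>0$ and
\[
\begin{array}{lll}
g(z)=z+t+i\theta,& D(g):=|\varphi(e^{-t+i\theta})|^2&\text{(torus)},\\[2pt]
g(z)=\bar z+t,\quad t=2\pi r,& D(g):=\varphi(e^{-2t})&\text{(Klein bottle)}.
\end{array}
\]
In both cases, $N$ counts the interfaces parallel to the circumference of $\cC$. Also put
\[
\sigma_s^\varepsilon(z)=2s-\bar z+i\pi(1-\varepsilon)/2,\qquad \varepsilon=\pm1 .
\]
The same Klein bottle is the quotient of $\cC$ by $\sigma_0^-$ and $\sigma_s^-$, where $s=\pi^2/t$. In this picture the vertical interfaces encircle $\cC$. We have
\begin{align}
\lim\EE[N;\,N>k]&=t\,\nu_k\{B<gB,\ 0\le a<1\},\label{U1}\\
\lim\EE'[(V-k+1)_+]&=\nu_k\{\sigma_0^-B<B<\sigma_s^-B\},\label{U2}
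\end{align}
where \eqref{U1} refers to the ensemble that allows $N=k+1$.

Indeed, the left sides count $k$-bands. A lattice band at distance more than $\eta$ from its images has the same probability on the quotient as on $\cC$, because it depends only on the sites in and next to it. Both identities therefore hold with a continuous cutoff on this distance. Every band counted is separated from its neighbouring images by another interface: in \eqref{U1} by parity, and in \eqref{U2} by a one-sided interface. A band that is cut off thus produces six arms, and (F3), (F4) remove the cutoff. The error is locally uniform in $t$ and $s$, so the right sides are also continuous in these parameters.

\paragraph{Horizontal interfaces.}
Let $p_N(g)$ be the probability of exactly $N\ge1$ interfaces parallel to the circumference, in the ensemble that allows them. On the torus, the next formula is the Coulomb gas expression of~\cite{DSZ,Pinson}. We need it on both surfaces, and prove it by taking the trace of a composition operator, in the spirit of~\cite{Ruelle}.

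\begin{lemma}\label{L1}
For $N\ge2$,
\begin{equation}\label{pN}
\lim p_N(g)=\frac{2t\rho_N(t)}{N\,D(g)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $B=S+a$ with $a(S)=0$. Then $\nu_k=\nu^0(dS)\,da$ with $\nu^0$ finite. For a bounded function $w$ on bands in $\{\re z>0\}$, put
\[
K_wG(B)=\int w(C)\,G(f_B(C))\,\nu_k(dC)=\int_{B'>B}w(f_B^{-1}B')\,G(B')\,\nu_k(dB').
\]
The second equality is conformal invariance. On functions $e^{-\lambda a}G(S)$ with $\lambda>0$, this operator has a kernel bounded by $\|w\|_\infty/\lambda$ with respect to $\nu^0$. It is therefore Hilbert--Schmidt on $L^2(\nu^0)$.

Write $g=g_t=g_0+t$ and $UG=G\circ g_0^{-1}$. Let $w$ be the indicator of the bands in $\{\eta<\re z<2\eta\}$, normalized to have integral one. Then
\begin{equation}\label{tr}
\Tr(K_wK_1U)=\int_0^\infty e^{-\lambda t}\iint \mathbf 1[f_S(C)<g_tS]\,w(C)\,\nu_k(dC)\,\nu^0(dS)\,dt .
\end{equation}

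The range of $K_w$ consists of functions of the $b_j$. Polynomials in $b_j,\bar b_j$ are dense among these by the Stone--Weierstrass theorem. Distinct monomials are linearly independent in $L^2(\nu^0)$. Indeed, the local flows of $ce^{-jz}\partial_z$ preserve $\nu_k$ and $a,b_1,\dots,b_{j-1}$ while moving $b_j$ in any direction, so the support of $(b_1,\dots,b_j)$ has interior points.

Give $b_j$ and $\bar b_j$ weight $j$. For $B'=f_B(C)$ we have $f_{B'}=f_B\circ f_C$. Hence $a(B')=a(B)+a(C)$, and $b_j(B')$ is $e^{-ja(C)}b_j(B)$ plus an affine function of the earlier coefficients of $B$. Modulo lower weights, $K_w$ thus multiplies monomials of weight $d$ by $\hat w(\lambda+d)$, where we identify $w$ with the law of $a$ under $w\,d\nu_k$.

The operator $U$ multiplies $b_j$ by $e^{-ij\theta}$ on the torus, and exchanges $b_j$ with $\bar b_j$ on the bottle. Its traces $U_d$ in weight $d$ satisfy $\sum_dU_de^{-dt}=1/D(g_t)$. Consequently, \eqref{tr} equals
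\[
\sum_dU_d\,\hat w(\lambda+d)\,\hat h_k(\lambda+d)=\int_0^\infty e^{-\lambda t}\,\frac{(w*h_k)(t)}{D(g_t)}\,dt .
\]
The sum converges absolutely because $\hat w(\lambda+d)\le e^{-d\eta}$.

Invert the Laplace transform and let $\eta\to0$. The indicator in \eqref{tr} tends to $\mathbf 1[S<g_tS]$. So \eqref{U1} equals $th_k(t)/D(g)$ for almost all $t$, and by continuity for all $t$. Subtract the cases $k=N-1$ and $k=N+1$, and use $\hat h_{N-1}-\hat h_{N+1}=2\rho^N$.
\end{proof}

The right sides of \eqref{pN} are summed by
\begin{equation}\label{theta}
\sum_{N\ge1}(2\cos\alpha)^N\frac{t\rho_N(t)}N=\Theta_\alpha(t)-\Theta_{\pi/2}(t),\qquad
\Theta_\alpha(t)=\sum_{j\in\ZZ}e^{-t\left[\frac34(\frac\alpha\pi+2j)^2-\frac1{12}\right]} .
\end{equation}
Indeed, the Laplace transform of the left side is $\partial_\lambda\log[(\cosh y-\cos\alpha)/\cosh y]$, whose partial fraction expansion is the transform of the right side.

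\paragraph{Transfer matrices.}
Fix a nearly straight lattice circuit $\gamma$ around $\cC$ and an integer $m\ge0$. A state is a colouring of $\gamma$ together with a link pattern~\cite{GL} on its colour changes. In the pattern, $2m$ of these points, the defects, are joined to the left end of $\cC$, and the others are joined in pairs to the left of $\gamma$, without crossings. The winding of defects is not recorded. Marking defects and the first ends of arcs by $+1$, and the second ends by $-1$, identifies patterns with cyclic sign sequences of sum $2m$.

Sample the colours up to and including $g\gamma$, follow the interfaces, and pull the new state back by $g$. This step has weight zero if two defects are joined. For $m=0$, it has a factor $n\in[0,1]$ for each essential loop that it closes. Let $A$ be the matrix of expected weights. It commutes with the colour exchange $\Pi$. Let $A_\pm$ be its restrictions to $\Pi=\pm1$.

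Then $\Tr A^j$ and $\Tr\Pi A^j$ are the expected weighted numbers of patterns reproduced by a configuration on $\cC/g^j$, in the ordinary and twisted ensembles. These patterns are found by lifting the configuration to $\cC$ and iterating over many periods.
\begin{itemize}
\item If the lift has no infinite interface, exactly one pattern with $m=0$ is reproduced, with weight $n^N$, and none with $m\ge1$.
\item If it has $\ell>0$ infinite interfaces, only the way in which they are linked far to the left is remembered. The reproduced patterns correspond to the $g^j$-invariant patterns on these $\ell$ cyclically ordered strands, and have weight one.
\end{itemize}

\begin{lemma}\label{L2}
Fix $g,m,n$. Every sequence of meshes has a subsequence along which $\Tr A_\pm^j\to\sum_i(\omega_i^\pm)^j$ for all $j\ge1$, with $\sum_i|\omega_i^\pm|<\infty$.
\end{lemma}

\begin{proof}
Cut one period into three comparable cylinders, so that $A=A_1A_2A_3$. Put $\mu_i(x')=\max_xA_i(x,x')$ and $\mu_0=\mu_3$. A configuration with $J$ crossing interfaces can produce at most $2^J$ final states, whatever the initial state. By (F4), the mass of $\mu_i$ is at most $\EE\,2^J\le C$.

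As an operator from $L^2(\mu_i)$ to $L^2(\mu_{i-1})$, $A_i$ has a kernel bounded by one, and hence Hilbert--Schmidt norm at most $C$. States of zero mass are never reached and contribute only zero eigenvalues. The H\"older and Weyl inequalities now give $\sum|\omega|^{2/3}\le C^2$ for the eigenvalues of $A$. Their lists, ordered by modulus, are therefore relatively compact in $\ell^1$.
\end{proof}

We use the following uniqueness principle. If $\sum|c_\omega\omega|<\infty$ and the nonzero numbers $\omega$ accumulate only at zero, the sums $\sum c_\omega\omega^j$, $j\ge1$, determine the $c_\omega$. This follows from the poles of $\sum c_\omega\omega/(1-z\omega)$. Likewise, even $j$ determine $c_\omega+c_{-\omega}$, and odd $j$ determine $c_\omega-c_{-\omega}$.

As a first consequence, \emph{\eqref{pN} also holds for $N=1$.} Take $m=0$ and $n=2\cos\alpha$. Along a subsequence, Lemma~\ref{L1} and \eqref{theta} give
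\[
\lim\Tr A_+^j=\Theta_\alpha(jt)/D(g^j)+d_j+ne_j ,
\]
where $d_j$ does not depend on $n$, and $2e_j$ is the possible error in \eqref{pN} for $p_1(g^j)$. The first term is the $j$th power sum of a summable sequence, since $1/D(g^j)=\sum_de^{-jdt}\Tr(U^j|_{\text{weight }d})$. Therefore
\[
d_j+ne_j=\sum_\omega c_\omega(n)\,\omega^j,\qquad c_\omega(n)\in\ZZ,\qquad n\in\{0,1,1/\sqrt2\}.
\]
By uniqueness, $c_\omega(1/\sqrt2)=c_\omega(0)+(c_\omega(1)-c_\omega(0))/\sqrt2$. This forces $c_\omega(1)=c_\omega(0)$, and so $e_j=0$.

The second consequence relates the two ensembles on the Klein bottle.

\begin{lemma}\label{L3}
Let $g(z)=\bar z+t$, $q=e^{-t}$, and $m\ge1$. Suppose that $\lim\Tr\Pi A^j=\sum_xc_xq^{jx}$ for every odd $j$, where the series converges absolutely and its real exponents tend to infinity. Then $\lim\Tr A=\sum_x\pm c_xq^x$, with the plus sign exactly when $x\in\frac{m^2}3-\frac1{12}+\ZZ$.
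\end{lemma}

\begin{proof}
We first calculate the traces on the rectangular torus $\cC/(z\mapsto z+t)$. Consider $N$ interfaces of primitive class $c=c_1t+2\pi ic_2$, with $c_1\ge1$. Their $Nc_1$ lifts form $N$ orbits. An invariant pattern therefore assigns signs to the $N$ interfaces, with sum $d=2m/c_1$. The ensemble is twisted exactly when $dc_2$ is odd.

Thus the class $c$ contributes $(\pm1)^{dc_2}$ times
\[
\frac12\sum_N\binom N{(N+d)/2}\lim p_N(g_c)=\sqrt{\frac\pi{3t_c}}\;\frac{e^{t_c/12}}{D(g_c)}\;e^{-\pi^2d^2/(3t_c)}
\]
to $\lim\Tr A_\pm$. Here $g_c$ presents the torus with $c$ as its circumference, $t_c=4\pi^2t/|c|^2$, and we have taken the $d$th Fourier coefficient of \eqref{theta}. The factor before the last exponential does not depend on $c$, by the modular transformation of the Dedekind function. Summing over $dc\in2mt+2\pi i\ZZ$ gives
\begin{equation}\label{torus}
\lim\Tr A_+=\frac{q^{m^2/3}\,\Theta_0(t)}{\varphi(q)^2},\qquad
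\lim\Tr A_-=\frac{q^{m^2/3}\,\Theta_\pi(t)}{\varphi(q)^2}.
\end{equation}
The exponents of $q$ lie in $\frac{m^2}3-\frac1{12}+\ZZ$ and in $\frac{m^2}3-\frac1{12}+\frac34+\ZZ$, respectively. These two sets are disjoint.

Return to the bottle and apply Lemma~\ref{L2}. For even $j$, the surface $\cC/g^j$ is the rectangular torus of length $jt$. By \eqref{torus} and uniqueness, each nonzero $\omega_i^\pm$ equals $q^x$ or $-q^x$, with $x$ in the corresponding set. For odd $j$, we then have $\lim\Tr A_\pm^j=\sum_xc_x^\pm q^{jx}$, where $c^+$ and $c^-$ are supported on these two sets.

Since $\Tr\Pi A^j=\Tr A_+^j-\Tr A_-^j$, uniqueness gives $c_x=c_x^+-c_x^-$. The claim follows from $\Tr A=\Tr A_++\Tr A_-$, and the answer does not depend on the subsequence.
\end{proof}

\paragraph{Vertical interfaces in the twisted ensemble.}
It remains to evaluate \eqref{U2}. Put $\varphi_\varepsilon(\tau)=\varphi(\varepsilon e^{-2\tau})$. The proof below establishes an independence property of moduli. Its analogue for simple conformal loop ensembles in a disk was found in~\cite{ARS} by another method. We use Ishibashi's states~\cite{Ishibashi} and the action of vector fields on loop measures, developed in~\cite{CP,BJ,GQW}.

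\begin{lemma}\label{L4}
For $\lambda\ge1$,
\[
\int_0^\infty e^{-\lambda s}\varphi_+(s)\,\nu_k\{\sigma_0^-B<B<\sigma_s^-B\}\,ds=\hat\varphi_-^{\,2}\,\hat h_k/\hat\varphi_+ .
\]
\end{lemma}

\begin{proof}
Fix signs $\varepsilon_0,\varepsilon$, and write $\sigma_0=\sigma_0^{\varepsilon_0}$ and $\sigma_s=\sigma_s^\varepsilon$. Let $\mathcal X$ be the set of pairs $(s,B)$ with $\sigma_0B<B<\sigma_sB$. The annuli between $\sigma_0B$ and $B$, and between $B$ and $\sigma_sB$, are conformally cylinders of circumference $2\pi$. Call their lengths $2\tau_0$ and $2\tau$. Gr\"otzsch's inequality gives $s\ge\tau_0+\tau$. Note also that $\sigma_0B<B$ implies $B\subset\{|\re z|\le a+\log4\}$.

For a bounded function $w\ge0$, put
\[
\Lambda(G)=\int_{\sigma_0B<B}G\,w(\tau_0)\,d\nu_k,\qquad dM=w(\tau_0)\,ds\,d\nu_k\quad\text{on }\mathcal X .
\]
A band occurring in $\mathcal X$ meets $\{0\le\re z\le s\}$, so $M\{s\le R\}=O(R^2)$ for large $R$. Let $\mu$ be the distribution of $\tau$ under $G_0\,dM$, where $G_0=\varphi_{\varepsilon_0\varepsilon}(s)e^{-\lambda(s-\tau)}$. We shall prove that
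\begin{equation}\label{core}
\mu(d\tau)=\Lambda(e^{-\lambda a})\,\varphi_\varepsilon(\tau)\,d\tau .
\end{equation}

\emph{Step 1: expansion of the modulus.}
Say that a function of $B$ has degree $d$ if it is $e^{da}$ times a polynomial in the $b_j,\bar b_j$. Put $x=\varepsilon e^{-2s}$. When $s-a$ exceeds an absolute constant,
\begin{equation}\label{exp}
\tau=s-a+\sum_{j\ge1}c_j(B)x^j,\qquad \deg c_j=2j,\qquad |c_j|\le(Ce^{2a})^j .
\end{equation}
To see this, expand the harmonic function equal to $0$ on $B$ and to $2\tau$ on $\sigma_sB$ as
\[
\re z+\tau-s+\re\sum_{j\ge1}(\alpha_je^{jz}+\beta_je^{-jz}).
\]
Its symmetry under $\sigma_s$ gives $\alpha_j=-x^j\bar\beta_j$. Its vanishing on $B$ expresses $\tau-s+a$ and the $\beta_i$ as affine functions of the $\alpha_j,\bar\alpha_j$. The coefficient with indices $i,j\ge0$ has degree $i+j$, as one sees by reflecting in the coordinate $f_B^{-1}$. By the maximum principle, it is $O((4e^a)^{i+j})$. Solving by iteration gives \eqref{exp}.

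Conversely, an essential annulus of large length $2\tau$ contains a straight one of length $2\tau-O(1)$. By symmetry, $s-a\ge\tau-O(1)$. Thus \eqref{exp} covers all pairs with large $\tau$.

\emph{Step 2: Ward identities.}
Write the derivative of a function of $B$ along $ce^{-jz}\partial_z$ as $cL_j+\bar c\bar L_j$. The $L_j$ and $\bar L_j$ are two commuting families, each satisfying $[L_i,L_j]=(i-j)L_{i+j}$. By Schiffer's variation formula, $L_j$ and $\bar L_j$ lower the degree by $j$.

For $j\ge1$, $L_j$ equals $e^{-ja}\partial/\partial b_j$ plus terms with derivatives in later coefficients. A function of degree $d$ killed by all $L_j,\bar L_j$ with $j\ge1$ is therefore a multiple of $e^{da}$. The function $e^{2ha}$ is a highest-weight vector of weights $(h,h)$.

For $h<-1/24$, the Gram matrix $S_{YY'}$ of the Verma module with central charge zero is invertible at every level $n$, by the Kac formula. Its indices are the $p(n)$ partitions of $n$. Define
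\[
I_n=\sum_{Y,Y'}(S^{-1})_{YY'}\,L_{-Y}\bar L_{-Y'}e^{2ha}.
\]
As $L_j$ and $L_{-j}$ are adjoint for $S$, we have $L_jI_n=\bar L_{-j}I_{n-j}$, and the same with the bars exchanged.

Suppose a linear functional $\Lambda_1$ satisfies $\Lambda_1\bar L_{-j}=\xi^j\Lambda_1L_j$ for $j\ge1$. Moving the barred generators one at a time gives $\Lambda_1(L_{-Y}\bar L_{-Y'}e^{2ha})=\xi^nS_{YY'}\Lambda_1(e^{2ha})$. Hence
\begin{equation}\label{ward}
\Lambda_1(I_n)=\xi^np(n)\,\Lambda_1(e^{2ha}).
\end{equation}

This applies to evaluation at the circle $\re z=a$, with $\xi=e^{2a}$, because the corresponding fields are tangent to the circle. It also applies to $\Lambda$, with $\xi=\varepsilon_0$, when $h<-n$. Indeed, fields commuting with $\sigma_0$ preserve both $\nu_k$ and $\tau_0$. One integrates by parts with a cutoff in $a$, which confines $B$ to a bounded set. The cutoff can be removed because all the degrees involved are negative.

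We claim that, as power series in $x$,
\begin{equation}\label{ish}
e^{2h(s-\tau)}/\varphi_\varepsilon(\tau)=\sum_{n\ge0}x^nI_n .
\end{equation}
Fields commuting with $\sigma_s$ preserve $\tau$. Hence both sides are killed by $L_j-x^j\bar L_{-j}$ and $\bar L_j-x^jL_{-j}$ for $j\ge1$. The first nonzero coefficient of their difference would thus be a multiple of some $e^{da}$. But on circles $\tau=s-a$, and by \eqref{ward} both sides equal $e^{2ha}/\varphi(xe^{2a})$. This proves \eqref{ish}.

\emph{Step 3: large $\tau$.}
Invert \eqref{exp}. For large $\tau$, $s-\tau-a$ is a power series in $\xi=\varepsilon e^{-2\tau}$ that converges uniformly in $B$. So is the expression that multiplies $e^{-\lambda a}$ in
\[
\frac{\mu(d\tau)}{\varphi_\varepsilon(\tau)\,d\tau}=\Lambda\left(\frac{\varphi(\varepsilon_0x)}{\varphi(\xi)}\,e^{-\lambda(s-\tau)}\,\frac{ds}{d\tau}\right).
\]
Write the coefficient of $\xi^i$ as a residue. Change variables using $\xi=xe^{2(s-\tau)}$ and $(ds/d\tau)\,d\xi/\xi=dx/x$. By \eqref{ish} and \eqref{ward} with $h=-\lambda/2-i$, this coefficient is
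\[
[x^i]\;\varphi(\varepsilon_0x)\sum_{n\le i}x^n\Lambda(I_n)=\Lambda(e^{2ha})\;[x^i]\,\frac{\varphi(\varepsilon_0x)}{\varphi(\varepsilon_0x)} .
\]
It vanishes for $i>0$ and equals $\Lambda(e^{-\lambda a})$ for $i=0$. Thus \eqref{core} holds for large $\tau$.

\emph{Step 4: $\mu$ has a real-analytic density on $(0,\infty)$.}
The map $\sigma_s\sigma_0$ is a translation and defines a torus. Let $\zeta$ be the odd $2\pi i$-periodic function that has simple poles of residue one on the period lattice and increases by one under this translation. Write $\zeta(z)=1/z+\kappa(s)z+\cdots$. Define $\tilde\zeta$ and $\tilde\kappa(\tau)$ in the same way for the translation $2\tau+i\pi(1-\varepsilon)/2$. Both $\kappa$ and $\tilde\kappa$ are Eisenstein series, holomorphic and bounded when the real part of the argument exceeds a positive constant.

Let $u$ map the annulus $\mathcal A$ between $B$ and $\sigma_sB$ onto $\{|\re u|<\tau\}$. Put $F=u^{-1}$, and let $\langle\cdot\rangle$ be the mean over the core $\re u=0$. Let $\Psi_\eta$ insert a straight cylinder of length $2\eta$ at the core and uniformize the new torus, keeping $\sigma_0$. This flow adds $\eta$ to $\tau$ and preserves $\tau_0$. It is defined up to rotations of $\cC$, which affect none of our functions. We calculate the divergence of its generator $\cD$.

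For $z\in\mathcal A$, put $v_z=2\zeta(\,\cdot-z)+1$ and $z^*=\sigma_sz$. The field $cv_z+\bar cv_{z^*}$ commutes with $\sigma_0$. Move $B$ along it, change $s$ at the rate $c+\bar c$, and denote the resulting derivative by $cX_z+\bar cX_{z^*}$. For fixed $z$, this motion preserves $M$. Indeed, the field does not depend on $B$ and has no poles on or between $\sigma_0B$ and $B$.

The band $\sigma_sB$ moves along the same field. Therefore
\begin{equation}\label{var}
X_zu(z')=2u'(z)^2\,\tilde\zeta\bigl(u(z')-u(z)\bigr)-u'(z')\,v_z(z') .
\end{equation}
To check this, add $u'$ times the field to the variation of $u$. The sum has prescribed poles at $z,z^*$ and opposite constant real parts on the two sides of $\mathcal A$. These conditions determine it up to an irrelevant imaginary constant. The poles in \eqref{var} cancel, so $X_zu(z')$ and $X_z\bar u(z')=\overline{X_{z^*}u(z')}$ are holomorphic in $z\in\mathcal A$.

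The generator $\cD$ is the field with jump $2F'$ across the core. By the Cauchy and Stokes formulas,
\[
\cD=\int\beta(z)X_z\,d^2z,\qquad \beta=\frac{\bar\partial\,\vartheta(\re u)}{\pi u'},
\]
where the smooth function $\vartheta$ rises from 0 to 1 in a small neighbourhood of zero.

Let $(s,\tau)$ range over a compact subset of $(0,\infty)^2$. By Koebe's theorems, the support of $\beta$ stays uniformly away from $\partial\mathcal A$, and $F-F(0)$ ranges over a compact family near the core. For compactly supported $G$ depending smoothly on $s$, $\tau$, and this restriction of $F$, we may therefore integrate by parts for each $z$. Fubini's theorem gives
\begin{equation}\label{ibp}
\int(\cD G+\Xi G)\,dM=0,\qquad \Xi=\int(X_z\beta)(z)\,d^2z .
\end{equation}

The variation of $\vartheta(\re u)$ contributes nothing to $\Xi$. By the holomorphy just noted, it yields $1/(\pi u')$ times the $\bar\partial$-derivative of a compactly supported function. For the variation of $1/u'$, expanding \eqref{var} at $z'=z$ gives
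\[
\Bigl(X_z\frac1{u'}\Bigr)(z)=\frac{4u'''}{3u'^2}-\frac{u''^2}{2u'^3}+\frac{u''}{u'^2}+\frac{2\kappa}{u'}-2\tilde\kappa u' .
\]
Integrating against $dz/2\pi i$ around the core, we obtain
\begin{equation}\label{div}
\Xi=\tfrac{13}6\langle(F''/F')^2\rangle+2\kappa(s)\langle F'^2\rangle-2\tilde\kappa(\tau).
\end{equation}

Now keep $\tau$ in a compact interval and allow $s$ to be arbitrary. The insertion makes sense for complex $\eta$ in a fixed disk, as the quasiconformal deformation $u\mapsto u+\eta(2\vartheta(\re u)-1)$. By the Ahlfors--Bers theorem~\cite{AB}, the new parameter $s_\eta$ and embedding $F_\eta$ are holomorphic in $\eta$.

Gr\"otzsch's inequality gives $\re s_\eta\ge\tau+\re\eta>0$. On a smaller disk, Harnack's inequality then gives $\re s_\eta\ge s/2$. Since $F_\eta$ is univalent, Koebe's theorems bound \eqref{div} uniformly. Cauchy's estimates now show that
\[
G_j:=(\cD+\Xi)^jG_0=\frac{d^j}{d\eta^j}\Big|_{\eta=0}\Bigl[G_0\circ\Psi_\eta\,\exp\int_0^\eta\Xi\circ\Psi_{\eta'}\,d\eta'\Bigr]
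\]
satisfies $|G_j|\le C^{j+1}j!\,e^{-\lambda s/2}$.

Apply \eqref{ibp} repeatedly with a test function $\psi(\tau)$. The exponential decay removes the cutoff in $s$, and we get
\[
\int\psi^{(j)}\,d\mu=(-1)^j\int\psi(\tau)\,G_j\,dM .
\]
The $j$th derivative of $\mu$ thus has mass at most $C^{j+1}j!$ on the interval. So $\mu$ is real analytic, and Step 3 gives \eqref{core} for all $\tau>0$.

\emph{Step 5: conclusion.}
Give $\mathcal X$ the measure $\varphi_{\varepsilon_0\varepsilon}(s)\,ds\,d\nu_k$, and put $\Delta=s-\tau_0-\tau$. Since $w$ and $\lambda\ge1$ are arbitrary, \eqref{core} says two things. The variable $\tau$ splits off with density $\varphi_\varepsilon$. The remaining pair $(\tau_0,\tau_0+\Delta)$ is distributed as $(\tau_0,a)$ under $\nu_k$.

By left--right symmetry, $\tau_0$ splits off as well. The joint distribution is therefore
\[
\varphi_{\varepsilon_0}(\tau_0)\,d\tau_0\;\varphi_\varepsilon(\tau)\,d\tau\;\gamma_k(d\Delta).
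\]
The measure $\gamma_k$ does not depend on $\varepsilon$, because $(\tau_0,a)$ does not. By symmetry, it does not depend on $\varepsilon_0$ either. Taking $\varepsilon_0=1$ gives $\hat h_k=\hat\varphi_+\hat\gamma_k$. Taking $\varepsilon_0=\varepsilon=-1$ shows that the integral in the lemma is $\hat\varphi_-^{\,2}\hat\gamma_k$.
\end{proof}

\section{Results and discussion}

For real $p$ and integer $m\ge1$, put
\[
q=e^{-2\pi r},\qquad \chi_p=\frac{q^{(p^2-1)/12}}{\prod_{j\ge1}(1-q^{2j})},\qquad T_m=\sum_{j\in\ZZ}\chi_{2m+3|j|}.
\]

\begin{theorem}
For critical site percolation on the triangular lattice on a Klein bottle of aspect ratio $r$, the distribution of $(N,V)$ converges as the mesh tends to zero. One has $NV=0$, and the limit is determined by
\begin{align}
\EE[(2\cos\alpha)^N;\,N>0]&=\sum_{j\in\ZZ}\bigl(\chi_{3j+3\alpha/\pi}-\chi_{3j+3/2}\bigr),\label{mainN}\\
\EE[(2\cos\alpha)^V;\,V>0]&=\sum_{m\ge1}\Bigl[2\sin\frac{\pi m}2+(2\cos\alpha-2)\frac{\sin m\alpha}{\sin\alpha}\Bigr]T_m\label{mainV}
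\end{align}
for $0<\alpha<\pi$. In particular,
\begin{equation}\label{R}
R^{h1}_\infty=\sum_{j\in\ZZ}(\chi_{3j+1}-\chi_{3j+3/2}),\qquad
R^{v1}_\infty=\sum_{m\ge1}\Bigl[2\sin\frac{\pi m}2-\frac2{\sqrt3}\sin\frac{\pi m}3\Bigr]T_m ,
\end{equation}
and the other four wrapping probabilities follow from \eqref{six}.
\end{theorem}

\begin{proof}
\emph{Horizontal interfaces.}
The even values of $N$ in \eqref{pN} and \eqref{theta} give \eqref{mainN}. The odd values, at $\alpha=\pi/3$, give the limit
\begin{equation}\label{odd}
\PP'(N>0)=\sum_{j\in\ZZ}(-1)^j\chi_{3j+1}.
\end{equation}

\emph{The twisted ensemble.}
Regard all limiting probabilities as functions of $s=\pi/(2r)$, and set
\[
\cL f=\frac{\sqrt3\,y}{2\pi^2}\int_0^\infty e^{-\lambda s}\varphi_+(s)f(s)\,ds .
\]
The modular transformation of the Dedekind function reads $\varphi_+(s)\chi_p=\sqrt{\pi/s}\,e^{s/12-\pi^2p^2/(12s)}$. Hence
\begin{equation}\label{Lchi}
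\cL\chi_p=e^{-|p|y/2}.
\end{equation}

By Euler's pentagonal theorem, $\hat\varphi_\pm$ are sums of simple fractions with poles at $\lambda=(1-p^2)/12$, for $p>0$ coprime to 6. The residues are $(\pm1)^{(p^2-1)/24}\left(\frac{12}p\right)$, where $\left(\frac{12}p\right)$ is the Kronecker symbol. Comparison of partial fractions gives
\[
\frac{\sqrt3\,y}{2\pi^2}\,\hat\varphi_+=\frac{\sinh y}{\cosh(3y/2)},\qquad
\frac{\sqrt3\,y}{2\pi^2}\,\hat\varphi_-=\frac{\sqrt2\,\sinh(3y/4)\cosh(y/2)}{\cosh(3y/2)} .
\]
Substitute these and \eqref{hk} into Lemma~\ref{L4}. Using $\sinh3y=(4\cosh^2y-1)\sinh y$ and $\cosh(3y/2)=(2\cosh y-1)\cosh(y/2)$, we obtain from \eqref{U2}
\[
\cL\,\EE'[(V-k+1)_+]=\tanh(3y/4)\,\frac{\rho^{k+1}}{(1-\rho)^2}.
\]
The second difference in $k$ gives, for $k\ge1$,
\begin{equation}\label{tw}
\cL\,\PP'(N=0,\,V=k)=\tanh(3y/4)\,\rho^{k+1}.
\end{equation}
This also holds for $k=0$. Indeed, with $z=e^{-y/2}$, \eqref{odd} and \eqref{Lchi} give
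\[
\cL\,\PP'(N=0)=\frac{z-z^5}{1+z^6}-\frac{z-z^2}{1+z^3}=\tanh(3y/4)\,\frac\rho{1-\rho},
\]
which is the sum of the right sides of \eqref{tw} over $k\ge0$.

\emph{The traces.}
Let $C(k,i)$ be the number of planar patterns on $k$ points in a row with $i$ unmatched points, none of them under an arc. Equivalently, it counts nonnegative simple walks of length $k$ from $0$ to $i$. The recursion for these walks gives
\begin{equation}\label{ballot}
\sum_kC(k,i)\,\rho^{k+1}=e^{-(i+1)y},\qquad (2\cos\alpha)^k=\sum_iC(k,i)\,\frac{\sin(i+1)\alpha}{\sin\alpha}.
\end{equation}

Let $m\ge1$. A twisted configuration with $N=0$ and $V=k$ lifts to $2k+2$ infinite strands. The map $g(z)=\bar z+t$ acts on them as a reflection fixing two. In an invariant pattern both fixed strands are defects, since an arc joining them would not be symmetric. Each half contains $m-1$ further defects, so there are $C(k,m-1)$ invariant patterns.

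By \eqref{tw} and \eqref{ballot}, $\cL\lim\Tr\Pi A=\tanh(3y/4)\,e^{-my}$. By \eqref{Lchi} and continuity in $s$,
\[
\lim\Tr\Pi A=\sum_{j\in\ZZ}(-1)^j\chi_{2m+3|j|}
\]
for every aspect ratio, and in particular for all odd multiples of $r$. The exponents of $q$ in the $j$th term lie in $\frac{m^2}3-\frac1{12}+\frac34j^2+\ZZ$. Lemma~\ref{L3} therefore removes the signs:
\[
\lim\Tr A=T_m .
\]

\emph{The ordinary ensemble.}
A configuration with $V=k\ge1$ lifts to $2k$ strands, none of them fixed by the reflection. Consider an invariant pattern in which $i$ points of one half are not matched within that half. The first few of these are joined to their mirror images across one axis. The next $m$ are defects, and the rest are joined to their images across the other axis. The number of invariant patterns is thus
\[
\Phi_m(k)=\sum_{i\ge m}(i-m+1)\,C(k,i),
\]
and we have shown that $\EE\,\Phi_m(V)\to T_m$. The elementary identity
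\[
\frac{\sin(i+1)\alpha}{\sin\alpha}-(i+1)=(2\cos\alpha-2)\sum_{m=1}^i(i-m+1)\frac{\sin m\alpha}{\sin\alpha}
\]
and \eqref{ballot} give
\[
(2\cos\alpha)^k-2^k=(2\cos\alpha-2)\sum_{m\ge1}\frac{\sin m\alpha}{\sin\alpha}\,\Phi_m(k).
\]
Subtract the same identity at $\alpha=\pi/2$ and take expectations, using (F4). This proves \eqref{mainV}. The choice $\alpha=\pi/3$ gives \eqref{R}.
\end{proof}

The series converge quickly. Their first terms are
\begin{align*}
\varphi(q^2)\,R^{h1}_\infty&=1-2q^{5/48}+q^{1/4}+q^{5/4}-2q^{77/48}+q^2+O(q^4),\\
\varphi(q^2)\,R^{v1}_\infty&=q^{1/4}-q^{5/4}+2q^2-2q^{35/12}+O(q^4).
\end{align*}
For the square bottle $q^4\approx10^{-11}$, so these terms suffice for Table~\ref{tab}. Each value lies within the error quoted in~\cite{BGTT}. The theorem concerns the triangular lattice. Its application to permeable disks relies on universality, which the table supports but which is not proved here.

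\begin{table}[h]
\caption{Wrapping probabilities at $r=1$. The last column gives the values on the square torus~\cite{Pinson,NZ}.}\label{tab}
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
type & Eqs.~\eqref{six}, \eqref{R} & disks, Monte Carlo~\cite{BGTT} & torus\\
\hline
$R^h_\infty$ & 0.4806418 & 0.48064(7) & 0.5210583\\
$R^v_\infty$ & 0.5193582 & 0.51934(9) & 0.5210583\\
$R^e_\infty$ & 0.6881409 & 0.68813(8) & 0.6904737\\
$R^b_\infty$ & 0.3118591 & 0.31185(8) & 0.3516429\\
$R^{h1}_\infty$ & 0.1687827 & 0.16878(9) & 0.1694154\\
$R^{v1}_\infty$ & 0.2074990 & 0.20749(1) & 0.1694154\\
\hline
\end{tabular}
\end{center}
\end{table}

The formulas explain the observation in~\cite{BGTT} that $R^{h1}_\infty$ is very close to its value on the torus. By \eqref{pN}, the ratio of the two is exactly
\[
\frac{\varphi(q)^2}{\varphi(q^2)}=\prod_{j\ge1}\frac{1-q^j}{1+q^j},
\]
which is about $1-2e^{-2\pi}$ at $r=1$.

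The theorem also gives the number of wrapping clusters. If $N>0$, there are $N/2$ black ones. If $V>0$, there are $V+1$ wrapping clusters of alternating colours, both colourings are equally likely, and the two extreme clusters are one-sided. The probability of more than one black wrapping cluster is therefore $\PP(N\ge4)+\frac12\PP(V=2)+\PP(V\ge3)$, which is about $5.1\times10^{-4}$ on the square bottle.

\section{Conclusions}

The six wrapping probabilities on the Klein bottle, previously estimated by simulation at one aspect ratio, are given for all aspect ratios by \eqref{six} and \eqref{R}. Formulas \eqref{mainN} and \eqref{mainV} determine the number and the type of all wrapping clusters. The horizontal probabilities differ from those on the torus by an explicit product. The vertical ones follow from the twisted ensemble, because the two colour sectors of the transfer matrix have disjoint limiting spectra. These results are proved for the triangular lattice and agree with the published data for permeable disks.

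\end{document}
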